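\documentclass[notitlepage]{scrartcl}
\usepackage[shortlabels]{enumitem}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{claim}[thm]{Claim}

\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\T}{\mathbb{T}}

\begin{document}

\title{\vspace{-2em}Finitary perfect matchings in regular trees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that for every $d\ge 3$, the $d$-regular tree has a perfect matching which is a \emph{finitary} factor of iid: almost surely, every vertex finds its partner after reading finitely many labels. This answers a question posed by Greb\'ik and Vidny\'anszky, and strengthens the theorem of Lyons and Nazarov in the case of trees. Our method further shows that every factor of iid perfect matching of the tree can be made finitary by changing it on a set of arbitrarily small density.
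\end{abstract}

\section{Introduction}
Let $\T_d$ be the infinite $d$-regular tree, and give its vertices independent labels $\omega_v$, uniform in $[0,1]$. A \textit{factor of iid} is a measurable function of the labels which commutes with the automorphisms of $\T_d$. A factor of iid perfect matching is \textit{finitary} if every vertex, reading the labels in larger and larger balls around it, almost surely stops and announces its partner.\footnote{Formally, there is an almost surely finite stopping time for the filtration generated by the labels in these balls, such that the partner is measurable with respect to the stopped $\sigma$-algebra.} The radius at which it stops is its \textit{coding radius}.

Without the finitary requirement, the existence of such matchings is well understood. In 2011, Lyons and Nazarov~\cite{LN} proved that every bipartite Cayley graph of a non-amenable group, and in particular $\T_d$ for $d\ge 3$, has a factor of iid perfect matching. Cs\'oka and Lippner~\cite{CL} removed the assumption of bipartiteness. Bencs, Hru\v{s}kov\'a and T\'oth~\cite{BHT} extended the bipartite case to regular unimodular quasi-transitive graphs. These results rely on expansion, and regularity alone does not suffice: Marks~\cite{Marks} constructed acyclic regular Borel graphs with no Borel perfect matching, and Kun~\cite{Kun} constructed acyclic regular graphings with no measurable one. Lyons~\cite{Lyons} observed that $\T_d$ carries a unique invariant random perfect matching, and that it is completely rigid, in the sense that the matching outside any ball determines the matching inside it.

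The construction of Lyons and Nazarov flips longer and longer augmenting paths. Every vertex changes its partner only finitely many times, but the construction gives it no way of recognising the last change. Finitary factors, in contrast, correspond to distributed algorithms which terminate; see the work of Brandt, Chang, Greb\'ik, Grunau, Rozho\v{n} and Vidny\'anszky~\cite{BCG}. This is a real restriction. Indeed, Berlow, Bernshteyn, Lyons and Weilacher~\cite{BBLW} found a locally checkable problem on $\mathbb{Z}^2$ which has a factor of iid solution but no finitary one. In their 2025 survey, Greb\'ik and Vidny\'anszky~\cite[Problem 9.5]{GV} asked whether $\T_d$ has a finitary factor of iid perfect matching. As far as we know, the answer was not known for any $d\ge 3$.

Our first main result answers this question for all degrees.

\begin{theorem}\label{th: main}
For every $d\ge 3$, the tree $\T_d$ has a perfect matching which is a finitary factor of iid.
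\end{theorem}

The assumption $d\ge 3$ is necessary: $\T_2$ has no factor of iid perfect matching at all, since the shift by two acts ergodically on the labels. Further, the coding radius cannot be bounded. A bounded radius would make the tail $\sigma$-field trivial, contrary to the rigidity mentioned above.

We outline the proof in Section~\ref{s: outline}. In brief, we fix the matching in rounds, and after each round we must verify Hall's condition on the undecided vertices. The idea for doing so comes from the work of Diskin, Hoshen and Zhukovskii~\cite{DHZ} on tree factors in random regular graphs. They repair a random vertex partition so that a degree condition holds \emph{at every vertex}, while the partition remains \emph{close} to the original one. Small sets then satisfy Hall's condition because of the degree condition, and large sets inherit it from the unrepaired partition. We use the same division of labour. The role of the random partition is played by a sparse expanding forest, which is a factor of iid but need not be finitary. We repair a bounded-radius approximation of this forest. The repair in~\cite{DHZ} uses the resampling algorithm of Moser and Tardos~\cite{MT}, whereas ours is an explicit rule of bounded range. Since the repair changes very little, we also obtain our second main result.

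\begin{theorem}\label{th: dense}
Let $d\ge 3$, let $\epsilon>0$, and let $M$ be a factor of iid perfect matching of $\T_d$. Then there is a perfect matching $M^*$, which is a finitary factor of the same labels, such that any given vertex has different partners in $M$ and $M^*$ with probability less than $\epsilon$.
\end{theorem}

Two comments are in order.
\begin{itemize}
    \item By uniqueness, Theorem~\ref{th: main} is a statement about one specific measure. The invariant random perfect matching of $\T_d$ is a finitary factor of iid, although its tail $\sigma$-field is full.
    \item The proof contains a compactness argument, and gives no explicit bound on the tail of the coding radius. For limitations on this tail which follow from~\cite{BCG}, see~\cite[Section 9]{GV}.
\end{itemize}
Applying Theorem~\ref{th: main} repeatedly, as Lyons~\cite{Lyons} did in the non-finitary setting, we obtain the following.

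\begin{corollary}\label{cor: factors}
For every $d\ge 3$, the tree $\T_d$ has $d-2$ edge-disjoint perfect matchings which are jointly a finitary factor of iid. Consequently, for every $1\le k\le d-1$, it has a $k$-regular spanning subgraph which is a finitary factor of iid.
\end{corollary}

Several questions remain. The most natural one is quantitative: can the coding radius have finite expectation, or even an exponential tail? It would also be interesting to know whether the theorem of Lyons and Nazarov has a finitary version on every bipartite non-amenable Cayley graph. The main obstacle is Claim~\ref{claim: small}, where the absence of cycles lets us certify the expansion of small sets by a local condition.

\subsection{Organisation}
Section~\ref{s: notation} contains our notation, and Section~\ref{s: outline} describes the strategy. The results we quote are stated in Section~\ref{s: prelim}. In Section~\ref{s: pruning} we construct the repair rule (Proposition~\ref{prop: prune}), which is the combinatorial core of the paper. In Section~\ref{s: clearing} we verify Hall's condition for its output, and deduce Theorems~\ref{th: main} and~\ref{th: dense} and Corollary~\ref{cor: factors}.

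\subsection{Notation}\label{s: notation}
We fix $d\ge 3$, write $V=V(\T_d)$, and fix a vertex $o\in V$. For $v\in V$ and $A,S\subseteq V$, let $d(v,S)$ be the number of neighbours of $v$ in $S$. Let $N(A,S)$ be the set of vertices of $S$ which have a neighbour in $A$; note that it may intersect $A$. A \textit{matching in $S$} is a matching of the induced forest $\T_d[S]$. Given a matching $m$, we write $m(v)$ for the partner of $v$, and $m(A)$ for the set of partners of the matched vertices of $A$. Logarithms are natural.

All factors are functions of the same labels $\omega$, which we may assume are distinct. A \textit{factor set} is a subset of $V$ which is a factor of iid, and its \textit{density} is $\mu(A)\coloneqq\Pr(o\in A)$. Statements about factors are meant to hold almost surely. In particular, a factor set of density zero is empty. A factor set or a factor matching is \textit{local} if, for some deterministic $r$, its state at each vertex is determined by the labels within distance $r$ of that vertex.

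The following two notions are used throughout.
\begin{itemize}
    \item A factor set $S$ is \textit{$c$-expanding} if $\mu(S)>0$ and $\mu(N(A,S))\ge (1+c)\mu(A)$ for every factor set $A\subseteq S$ with $\mu(A)\le \mu(S)/2$. It is \textit{expanding} if this holds for some $c>0$.
    \item A \textit{chain of length $n$} in $S\subseteq V$ is a path $v_0w_1v_1\ldots w_nv_n$ in $\T_d[S]$ such that $d(v_i,S)=2$ for all $0\le i\le n$. There is no condition on the degrees of the vertices $w_i$. The set $S$ is \textit{$L$-sturdy} if $d(v,S)\ge 2$ for every $v\in S$, and $S$ contains no chain of length $L$. A factor set is \textit{sturdy} if it is $L$-sturdy for some deterministic integer $L\ge 1$.
\end{itemize}

\section{Proof outline}\label{s: outline}
A finitary rule can never withdraw an edge which it has announced. We will therefore construct local sets $V=S_0\supseteq S_1\supseteq\cdots$ of undecided vertices, with densities tending to zero, together with a local perfect matching of each difference $S_k\setminus S_{k+1}$. This scheme is in the spirit of iterative absorption (see, for example,~\cite{BGKLMO}). The difficulty is to ensure that the undecided vertices can still be matched, and to that end we keep every $S_k$ sturdy and expanding.

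Suppose that $S=S_k$ is given. Since it is expanding, the theorem of Lyons and Nazarov provides a factor perfect matching $M$ in $S$. We cannot compute $M$ with certainty, but we can approximate it by a local matching $m$ and fix most of the edges of $m$. The errors of this approximation are rare, yet we have no control over how they cluster. Moreover, any local configuration of positive probability appears somewhere in the tree. A bound on the density of errors is thus not enough, and we need a guarantee which holds at every vertex.

The first step, in Section~\ref{s: pruning}, provides this guarantee. We choose a sparse set $Z$ of vertices of degree at least three in $S$. We leave undecided the vertices of $Z$, the vertices which are close to an unmatched vertex, and the vertices with no short alternating path to $Z$. We also leave undecided all their neighbours, together with short alternating paths leading from these neighbours towards $Z$. We show that the resulting set is sturdy for \emph{every} matching $m$, however poor it is.

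The second step, in Section~\ref{s: clearing}, establishes expansion. For small sets it follows from sturdiness alone. Indeed, small factor sets have average degree at most about two, and a count of edges gives the required surplus. For large sets, we first apply our rule to $M$ itself. After adding a few more alternating paths, we obtain a sparse set $W$ which is expanding, though not necessarily local. We then apply the same rule to approximations of its inputs, and obtain a local set $S'$ which is close to $W$. Large subsets of $S'$ inherit their expansion from $W$.

The order of the choices matters. The threshold between small and large sets depends only on the sturdiness constant, and this constant does not depend on the quality of the approximation. We may therefore choose the approximation last, with an error far below that threshold.

\section{Preliminaries}\label{s: prelim}
We will often use the mass-transport principle (see~\cite[Chapter 8]{LP}). It states that if $g(u,v)=g(u,v,\omega)\ge 0$ is measurable and invariant under the diagonal action of the automorphisms of $\T_d$, then
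\[
    \E\sum_{v\in V}g(o,v)=\E\sum_{v\in V}g(v,o).
\]
For example, if $m$ is a factor matching and $A$ is a factor set, then $\mu(m(A))\le\mu(A)$, with equality when all the vertices of $A$ are matched.

We also need two standard facts about approximation.
\begin{lemma}\label{l: approx}
Let $S$ be a factor set.
\begin{enumerate}
    \item For every $t\in[0,\mu(S)]$ there is a factor set $A\subseteq S$ with $\mu(A)=t$.
    \item Suppose that $S$ is local. Let $Q\subseteq S$ be a factor set, let $M$ be a factor perfect matching in $S$, and let $\xi>0$. Then there are a local set $Q'\subseteq S$ and a local matching $m$ in $S$ such that $\mu(Q\triangle Q')<\xi$ and $\Pr(o\in S,\ m(o)\ne M(o))<\xi$. Here, an unmatched vertex counts as a disagreement.
\end{enumerate}
The set $A$ in the first item can be taken to be local whenever $S$ is local.
\end{lemma}
\begin{proof}
For the first item, note that the density of $\{v\in S\colon \omega_v\le s\}$ is continuous in $s$. For the second item, fix $r$, and for each $v\in S$ condition on the labels within distance $r$ of $v$. Put $v$ in $Q'$ if the conditional probability of $v\in Q$ exceeds $1/2$. Let $v$ point to a neighbour $w$ if the conditional probability of $M(v)=w$ exceeds $1/2$, and let $m$ consist of the edges of $\T_d[S]$ whose endpoints point to each other. By martingale convergence, both error probabilities tend to zero as $r\to\infty$.
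\end{proof}

Factor sets correspond to the measurable subsets of the \textit{Bernoulli graphing}, whose points are labelled rooted copies of $\T_d$, taken up to isomorphism. The second item below is the matching theorem for expanding graphings with no odd cycles, applied to the part of the Bernoulli graphing given by $S$, with the normalised measure. It is stated for general graphings in~\cite[Section 2]{BHT}.

\begin{theorem}[Lyons and Nazarov~\cite{LN}]\label{th: LN}
The following holds for every $d\ge 3$.
\begin{enumerate}
    \item The set $V$ is expanding.
    \item If $S$ is an expanding factor set, then there is a factor perfect matching in $S$.
\end{enumerate}
\end{theorem}

Finally, we will use the edge-vertex entropy inequality, which goes back to Bowen~\cite{Bowen}; see Backhausz and Szegedy~\cite{BS} and Rahman~\cite{Rahman}. We write $H$ for Shannon entropy.

\begin{theorem}[Edge-vertex inequality]\label{th: entropy}
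Let $(Y_v)_{v\in V}$ be a factor of iid with values in a finite set, and let $o'$ be a neighbour of $o$. Then $\frac{d}{2}H(Y_o,Y_{o'})\ge (d-1)H(Y_o)$.
\end{theorem}

For a factor set $A$, let $e(A)\coloneqq\frac12\E[\mathbf{1}_{o\in A}\,d(o,A)]$ be the density of the edges it spans. The following consequence of Theorem~\ref{th: entropy} is known (compare~\cite{Rahman}). We include the calculation.

\begin{corollary}\label{cor: sparse}
For every $\gamma>0$ there exists $\tau_0>0$ such that $e(A)\le(1+\gamma)\mu(A)$ for every factor set $A$ with $\mu(A)\le\tau_0$.
\end{corollary}
\begin{proof}
Let $p=\mu(A)\in(0,1)$ and $q=\Pr(o,o'\in A)$, so that $e(A)=dq/2$. Let $Y$ be the indicator of $A$, and let $\phi(x)=x\log(1/x)$. We have $\phi(x)\le x\log(1/p)+p$ for $0\le x\le p$, and $\phi(1-x)\le x$ for $0\le x\le 1$. Hence,
\[
    H(Y_o,Y_{o'})=\phi(q)+2\phi(p-q)+\phi(1-2p+q)\le (2p-q)\log(1/p)+5p.
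\]
Since $H(Y_o)\ge p\log(1/p)$, Theorem~\ref{th: entropy} gives $\frac{dq}{2}\le p\left(1+\frac{5d}{2\log(1/p)}\right)$, as required.
\end{proof}

\section{Pruning the forest}\label{s: pruning}
In this section we describe the rule which decides which vertices remain undecided. Apart from one density estimate, the section is deterministic.

Let $m$ be a matching in $S\subseteq V$. For distinct $x,y\in S$, we write $x\to y$ if $y$ is matched and $m(y)$ is adjacent to $x$. This defines a digraph on $S$, whose directed paths correspond to alternating paths in $\T_d[S]$. All in-degrees and out-degrees are at most $d$. Note that if $x$ and $y$ are both matched, then
\begin{equation}\label{eq: skew}
    x\to y\quad\text{if and only if}\quad m(y)\to m(x).
\end{equation}
For $Z\subseteq S$, let $\rho(x)=\rho_{m,Z}(x)$ be the length of a shortest directed path from $x$ to $Z$, where $\rho(x)=\infty$ if there is no such path.

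\begin{proposition}\label{prop: prune}
For all integers $L,R\ge 1$ there is a measurable rule $\Phi$, commuting with the automorphisms of $\T_d$, with the following properties. Its input consists of the labels, an $L$-sturdy set $S$, a matching $m$ in $S$, and sets $Z,Q\subseteq S$ such that $d(z,S)\ge 3$ for every $z\in Z$. Its output is a set $S'=\Phi(S,m,Z,Q)\subseteq S$.
\begin{enumerate}[label=(P\arabic*)]
    \item $Z\cup Q\subseteq S'$, and $m$ restricts to a perfect matching in $S\setminus S'$.\label{p: match}
    \item $S'$ is $(4R+2L+2)$-sturdy.\label{p: sturdy}
    \item Whether $v\in S'$ depends only on the input within a distance of $v$ which is bounded in terms of $L$ and $R$. Further, enlarging $Q$ can only enlarge $S'$.\label{p: local}
    \item If $m$ is perfect in $S$ and $\rho$ is finite on $S$, then every vertex of $S'$ has a directed path to $Z$ which stays in $S'$.\label{p: reach}
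    \item If the inputs are factors and $m$ is perfect in $S$, then\label{p: size}
    \[
        \mu(S')\le 4(1+dR)\Big(\mu(Z)+\mu(Q)+\mu\big(\{x\in S\colon \rho(x)>R\}\big)\Big).
    \]
\end{enumerate}
\end{proposition}

We define the rule in Section~\ref{s: rule}, where we also check all the properties except~\ref{p: sturdy}. Sturdiness is proved in Section~\ref{s: chains}.

\subsection{The rule}\label{s: rule}
For $x\in S$ with $1\le\rho(x)\le R$, let $\sigma(x)$ be the out-neighbour of $x$ with the smallest label among those $y$ for which $\rho(y)=\rho(x)-1$. Let $F_0$ consist of
\begin{itemize}
    \item the vertices of $Z\cup Q$,
    \item the vertices $x\in S$ with $\rho(x)>R$, and
    \item the vertices of $S$ within distance $2L$, in $\T_d$, of an unmatched vertex of $S$.
\end{itemize}
Set $F\coloneqq F_0\cup m(F_0)$. Thus $m(F)\subseteq F$, and every $x\in S\setminus F$ is matched and satisfies $1\le \rho(x)\le R$.

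A \textit{route} is a directed path $x_0\to x_1\to\cdots\to x_t$, with $t\ge 1$, such that $x_0\in F$, $x_1,\ldots,x_t\notin F$, and $x_{i+1}=\sigma(x_i)$ for all $1\le i<t$. Since $\rho$ decreases along $x_1,\ldots,x_t$, we have $t\le R$. Let $P$ consist of $F$ and of the last vertices of all routes, and set
\[
    S'\coloneqq P\cup m(P).
\]
Directly from the definition,
\begin{equation}\label{eq: closure}
    \text{$P$ contains all out-neighbours of $F$, and contains $\sigma(x)$ whenever $x\in P$ and $\sigma(x)$ is defined.}
\end{equation}
Since $m(F)\subseteq F$, every vertex of $S'\setminus P$ is of the form $m(x_t)$, where $x_t$ is the last vertex of a route.

\begin{lemma}\label{l: easy}
The set $S'$ satisfies \ref{p: match}, \ref{p: local}, \ref{p: reach} and \ref{p: size}.
\end{lemma}
\begin{proof}
The set $S'$ contains $Z$, $Q$ and all the unmatched vertices of $S$, and $m(S')\subseteq S'$. This gives~\ref{p: match}.

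The value of $\min\{\rho(x),R+1\}$ is determined within distance $2R+1$ of $x$. Hence, membership in $F$ and the function $\sigma$ are determined within bounded distance, and so is membership in $S'$, as routes have length at most $R$. Enlarging $Q$ enlarges $F$ and does not change $\sigma$. By~\eqref{eq: closure} and induction along a route, the new set $P$ then contains all the old routes. This gives~\ref{p: local}.

For~\ref{p: reach}, note that by~\eqref{eq: closure} every $x\in P\setminus Z$ has an out-neighbour $y\in P$ with $\rho(y)<\rho(x)$. Indeed, if $x\in F$, we may take the next vertex on a shortest path to $Z$, and otherwise we take $\sigma(x)$. Thus, every vertex of $P$ reaches $Z$ within $P$. If $v\in S'\setminus P$, write $v=m(x_t)$ for a route $x_0\to\cdots\to x_t$. By~\eqref{eq: skew}, $m(x_t)\to\cdots\to m(x_0)$ is a directed path in $S'$, and it ends in $F\subseteq P$.

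Finally, at most $dR$ routes start at any given vertex of $F$. By mass transport,
\[
    \mu(S')\le 2\mu(P)\le 2(1+dR)\mu(F)\le 4(1+dR)\mu(F_0).
\]
If $m$ is perfect, the third type of vertex in $F_0$ does not occur, and~\ref{p: size} follows.
\end{proof}

\subsection{Excluding long chains}\label{s: chains}
We begin with the degrees in $S'$.

\begin{lemma}\label{l: degrees}
We have $d(x,S')=d(x,S)$ for every $x\in F$, and $d(v,S')\ge 2$ for every $v\in S'$.
\end{lemma}
\begin{proof}
Let $x\in F$, and let $w\in S$ be a neighbour of $x$. If $w$ is unmatched or $w=m(x)$, then $w\in F$. Otherwise $x\to m(w)$, so $m(w)\in P$ by~\eqref{eq: closure}, and $w\in S'$. Hence, $d(x,S')=d(x,S)\ge 2$.

A vertex $x\in P\setminus F$ has the two distinct neighbours $m(x)$ and $m(\sigma(x))$ in $S'$. A vertex of $S'\setminus P$ equals $m(x_t)$ for some route $x_0\to\cdots\to x_t$, and it has the two distinct neighbours $x_t$ and $x_{t-1}$ in $S'$.
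\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop: prune}]
By Lemmas~\ref{l: easy} and~\ref{l: degrees}, it remains to exclude a chain $v_0w_1v_1\ldots w_nv_n$ in $S'$ of length $n=4R+2L+2$. Suppose that there is one. Since $S$ is $L$-sturdy, Lemma~\ref{l: degrees} implies that
\begin{equation}\label{eq: no run}
    \text{no $L+1$ consecutive vertices among $v_0,\ldots,v_n$ all lie in $F$.}
\end{equation}
In particular, every $v_i$ is matched, as otherwise all the vertices $v_j$ with $|j-i|\le L$ would lie in $F$.

We first find a long directed path along the chain. For $1\le i\le n-1$, the only neighbours of $v_i$ in $S'$ are $w_i$ and $w_{i+1}$, and one of them is $m(v_i)$. If $m(v_i)=w_{i+1}$ and $i\le n-2$, then necessarily $m(v_{i+1})=w_{i+2}$. Hence, for some $0\le j\le n-1$, we have $m(v_i)=w_i$ for $1\le i\le j$, and $m(v_i)=w_{i+1}$ for $j<i\le n-1$. This means that
\[
    v_1\to v_2\to\cdots\to v_j\qquad\text{and}\qquad v_{n-1}\to v_{n-2}\to\cdots\to v_{j+1}.
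\]
These two paths have $n-1$ vertices in total. We thus obtain a directed path $u_1\to\cdots\to u_h$ of consecutive vertices $v_i$, where $h=2R+L+1$. For $i<h$, the vertex $u_i$ has exactly one neighbour in $S'$ other than its partner, and this neighbour is $m(u_{i+1})$. Therefore, $u_{i+1}$ is the only out-neighbour of $u_i$ in $S'$.

Next, we show that $u_i\in P$ for all $i\ge R+1$. Suppose that $u_1\notin P$, and write $u_1=m(x_t)$ for a route $x_0\to\cdots\to x_t$. If $u_i=m(x_{t+1-i})$ for some $1\le i\le t$, then $x_{t-i}$ is a neighbour of $u_i$ in $S'$ other than its partner, and so $u_{i+1}=m(x_{t-i})$. By induction, $u_{t+1}=m(x_0)\in F$, where $t\le R$. In any case, then, one of $u_1,\ldots,u_{R+1}$ lies in $P$. By~\eqref{eq: closure}, every vertex of $P$ which has an out-neighbour in $S$ has one in $P$. Thus, once the path enters $P$, it stays there.

By~\eqref{eq: no run}, there is $R+1\le i\le R+L+1$ with $u_i\notin F$, and so $\rho(u_i)\le R$. Now, whenever $u_s\in P$, $s<h$ and $1\le\rho(u_s)\le R$, we have $\sigma(u_s)\in P$ by~\eqref{eq: closure}, and hence $u_{s+1}=\sigma(u_s)$. Since $i+\rho(u_i)\le h$, it follows that $u_{i+\rho(u_i)}\in Z$. However, by Lemma~\ref{l: degrees}, the vertices of $Z$ have degree at least three in $S'$. This contradicts the definition of a chain.
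\end{proof}

\section{Clearing the forest}\label{s: clearing}
We now turn to Hall's condition. In Section~\ref{s: expansion} we prove three claims on expansion. In Section~\ref{s: round} we combine them with Proposition~\ref{prop: prune} to carry out one round of the construction, and in Section~\ref{s: proofs} we iterate.

\subsection{Expansion properties of factor sets}\label{s: expansion}
The first claim deals with small sets. It is important that its constants depend only on $d$ and $L$.

\begin{claim}\label{claim: small}
For every $L\ge 1$ there exist $\tau,\kappa>0$ such that the following holds. If $S$ is an $L$-sturdy factor set, and $A\subseteq S$ is a factor set with $\mu(A)\le\tau$, then $\mu(N(A,S))\ge(1+\kappa)\mu(A)$.
\end{claim}
\begin{proof}
Set $K=d^{2L}$, $\kappa=\frac{1}{8K}$ and $\gamma=\frac{1}{24K}$. Let $\tau=\tau_0/(d+1)$, where $\tau_0$ is given by Corollary~\ref{cor: sparse}. Write $B=N(A,S)$, $A_2=\{v\in A\colon d(v,S)=2\}$ and $A_3=A\setminus A_2$. We consider two cases.

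Suppose first that $\mu(A_3)\le\mu(A)/(4K)$. Join two vertices of $A_2$ if they have a common neighbour in $S$, and let $C$ be a component of the resulting graph. All the vertices of $C$ lie on the same side of the bipartition of $\T_d$, and the path in $\T_d$ between any two of them is a chain in $S$. Hence, $C$ has diameter less than $2L$ in $\T_d$, and $|C|\le K$. The $2|C|$ edges between $C$ and $N(C,S)$ form a tree, and so $|N(C,S)|=|C|+1$. Further, distinct components have disjoint neighbourhoods in $S$. Let each vertex of $C$ send mass $1/|C|$ to each vertex of $N(C,S)$. By mass transport,
\[
    \mu(B)\ge\left(1+\frac1K\right)\mu(A_2)\ge\left(1+\frac1K\right)\left(1-\frac1{4K}\right)\mu(A)\ge(1+\kappa)\mu(A).
\]

Suppose now that $\mu(A_3)>\mu(A)/(4K)$. We count ordered pairs of adjacent vertices in $A\times B$. An edge gives such a pair only if it lies inside $A\cup B$, and it gives two such pairs only if it lies inside $A\cap B$. Since $\mu(A\cup B)\le(d+1)\tau$, mass transport and Corollary~\ref{cor: sparse} yield
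\[
    2\mu(A)+\mu(A_3)\le\E[\mathbf{1}_{o\in A}\,d(o,S)]\le e(A\cup B)+e(A\cap B)\le(1+\gamma)\big(\mu(A)+\mu(B)\big).
\]
Therefore, $\mu(A)+\mu(B)\ge\left(2+\frac{1}{4K}\right)(1-\gamma)\mu(A)\ge(2+\kappa)\mu(A)$, as required.
\end{proof}

The second claim shows that in an expanding set, most vertices have a short directed path to any given target.

\begin{claim}\label{claim: distance}
Let $S$ be a $c$-expanding factor set, and let $M$ be a factor perfect matching in $S$. Let $Z\subseteq S$ be a factor set with $0<\mu(Z)<1$, and set
\[
    R=2\left\lceil\frac{\log(1/\mu(Z))}{\log(1+c)}\right\rceil.
\]
Then $\rho=\rho_{M,Z}$ is finite on $S$, and $\mu(\{x\in S\colon\rho(x)>R\})\le\mu(Z)$.
\end{claim}
\begin{proof}
Let $Y_r=\{x\in S\colon\rho(x)\le r\}$ and $D_r=S\setminus Y_r$. We have $Y_{r+1}=N(M(Y_r),S)$. Thus, $\mu(Y_{r+1})\ge(1+c)\mu(Y_r)$ as long as $\mu(Y_r)\le\mu(S)/2$. Since $(1+c)^{R/2}\mu(Z)\ge 1$, it follows that $\mu(D_{R/2})<\mu(S)/2$.

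Moreover, $M(N(D_{r+1},S))$ consists of $D_{r+1}$ and its out-neighbours, and so it is contained in $D_r$. Hence, $(1+c)\mu(D_{r+1})\le\mu(D_r)$ for every $r\ge R/2$. This gives both $\mu(D_R)\le(1+c)^{-R/2}\le\mu(Z)$ and $\mu(D_r)\to 0$.
\end{proof}

The third claim deals with large sets. Let $W$ be a factor set, and let $M$ be a factor perfect matching in $W$. For a factor set $A\subseteq W$, let $\partial A$ be the set of vertices of $W\setminus A$ which have an in-neighbour in $A$. Since $M(N(A,W))=A\cup\partial A$, we have
\begin{equation}\label{eq: surplus}
    \mu(\partial A)=\mu(N(A,W))-\mu(A).
\end{equation}
We say that $A$ is \textit{closed in $W$} if $\partial A=\varnothing$. Note that $\partial(A\cap A')\subseteq\partial A\cup\partial A'$, and that countable intersections of closed sets are closed. The proof of the second item below adapts a classical argument on asymptotically invariant sets; see Jones and Schmidt~\cite{JS}. A related decomposition for subrelations of Bernoulli actions is due to Chifan and Ioana~\cite{CI}.

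\begin{claim}\label{claim: large}
Let $W$ be a sturdy factor set with $\mu(W)>0$, and let $M$ be a factor perfect matching in $W$.
\begin{enumerate}
    \item There are finitely many closed sets $C_1,\ldots,C_s$ of positive density, such that every closed set of positive density contains one of them.
    \item If $\varnothing$ and $W$ are the only closed sets, then $W$ is expanding.
\end{enumerate}
\end{claim}
\begin{proof}
Let $\tau$ and $\kappa$ be given by Claim~\ref{claim: small}. By~\eqref{eq: surplus},
\begin{equation}\label{eq: small boundary}
    \mu(\partial A)\ge\kappa\mu(A)\quad\text{for every factor set $A\subseteq W$ with $\mu(A)\le\tau$.}
\end{equation}

We start with the first item. By~\eqref{eq: small boundary}, every non-empty closed set has density greater than $\tau$. Let $B_1$ be such a set. Given $B_n$, choose a non-empty closed set $B_{n+1}\subseteq B_n$ whose density is within $1/n$ of the infimum over all such sets. Then $B=\bigcap_nB_n$ is closed, and $\mu(B)\ge\tau$. Every non-empty closed subset of $B$ has density at least $\mu(B)-1/n$ for all $n$, and hence equals $B$. Thus, $B_1$ contains a minimal non-empty closed set. Distinct minimal sets are disjoint, and so there are at most $1/\tau$ of them.

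For the second item, suppose that $W$ is not expanding. By~\eqref{eq: surplus} and~\eqref{eq: small boundary}, there are factor sets $A_n\subseteq W$ with $\tau<\mu(A_n)\le\mu(W)/2$ and $\mu(\partial A_n)\to 0$. Passing to a subsequence, we may assume that their indicators converge weakly in $L^2$ of the Bernoulli graphing. The limit is a factor $f\colon V\to[0,1]$ which vanishes outside $W$.

Call an arc $x\to y$ in $W$ \textit{decreasing} if $f(x)>f(y)$. Let $g^+(v)$ and $g^-(v)$ be the numbers of decreasing arcs leaving and entering $v$, respectively. By mass transport,
\[
    \E\big[\mathbf{1}_{o\in A_n}(g^+(o)-g^-(o))\big]=\E\sum_{\substack{o\to y\\ \text{decreasing}}}\big(\mathbf{1}_{o\in A_n}-\mathbf{1}_{y\in A_n}\big)\le d\,\mu(\partial A_n).
\]
Letting $n\to\infty$, and using mass transport once more, we obtain
\[
    \E\sum_{\substack{o\to y\\ \text{decreasing}}}\big(f(o)-f(y)\big)=\E\big[f(o)(g^+(o)-g^-(o))\big]\le 0.
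\]
Hence, there are no decreasing arcs, and each of the sets $\{v\in W\colon f(v)>t\}$ is closed. By our assumption, $f$ equals a deterministic constant $p$ on $W$. We have $0<p\le 1/2$, since $\mu(A_n)\to p\mu(W)$. Weak convergence now means that $\mu(B\cap A_n)\to p\mu(B)$ for every factor set $B\subseteq W$.

Fix $k$ with $p^k\mu(W)<\tau$, and let $A=A_{n_1}\cap\cdots\cap A_{n_k}$. Choosing $n_1,\ldots,n_k$ sufficiently large, one after the other, we can make $\mu(A)$ arbitrarily close to $p^k\mu(W)$. At the same time, we can make $\mu(\partial A)\le\sum_{i=1}^k\mu(\partial A_{n_i})$ arbitrarily small. This contradicts~\eqref{eq: small boundary}.
\end{proof}

\subsection{One round}\label{s: round}

\begin{proposition}\label{prop: round}
Let $S$ be a local, sturdy and expanding set, let $M$ be a factor perfect matching in $S$, and let $\eta>0$. Then there are a local matching $m$ in $S$, and a local, sturdy and expanding set $S'\subseteq S$, such that the following holds.
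\begin{enumerate}
    \item $m$ restricts to a perfect matching in $S\setminus S'$.
    \item $\mu(S')<\eta$ and $\Pr(o\in S,\ m(o)\ne M(o))<\eta$.
\end{enumerate}
\end{proposition}
\begin{proof}
Suppose that $S$ is $L$-sturdy and $c$-expanding. The set $\{v\in S\colon d(v,S)\ge 3\}$ is local. It has positive density, since otherwise $S$ would contain arbitrarily long chains. By Lemma~\ref{l: approx}, it has a local subset $Z$ of any sufficiently small density $z>0$. Let $R$ be as in Claim~\ref{claim: distance}. Since $R=O_c(\log(1/z))$, we can fix $z$ so that
\begin{equation}\label{eq: z}
    12(1+dR)z<\eta/2.
\end{equation}
Let $\Phi$ be the rule of Proposition~\ref{prop: prune} for these $L$ and $R$, and set $L'=4R+2L+2$.

\medskip\noindent\textit{Choosing the set $Q$.}
Let $W_0=\Phi(S,M,Z,\varnothing)$. By~\ref{p: match} and~\ref{p: sturdy}, $W_0$ is a sturdy factor set containing $Z$, and $M$ restricts to a perfect matching in it. Let $C_1,\ldots,C_s$ be the sets, closed in $W_0$, given by the first item of Claim~\ref{claim: large}.

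Fix $1\le i,j\le s$. By Claim~\ref{claim: distance}, applied with the target $M(C_j)$, every vertex of $C_i$ has a directed path in $S$ to $M(C_j)$. (The target has density less than one, since it lies in $W_0$ and we may assume that $\eta<1$; see~\eqref{eq: W size} below.) Hence, for some deterministic $t$, the vertices of $C_i$ which have such a path of length at most $t$ form a set of positive density. Using Lemma~\ref{l: approx}, choose a subset $X_{ij}$ of this set with $0<\mu(X_{ij})\le z/(s^2d^{2t+1})$. Let $Q_{ij}$ be the set of vertices of $S$ within distance $2t$ of $X_{ij}$ in $\T_d$, so that $\mu(Q_{ij})\le z/s^2$.

Let $Q=\bigcup_{i,j}Q_{ij}$. Then $\mu(Q)\le z$, and
\begin{equation}\label{eq: links}
    \text{for all $i,j$, every vertex of $X_{ij}\subseteq C_i$ has a directed path to $M(C_j)$ inside $Q$.}
\end{equation}
Set $W=\Phi(S,M,Z,Q)$. By~\ref{p: match}, \ref{p: sturdy} and~\ref{p: local}, $W$ is $L'$-sturdy, it contains $W_0\cup Q$, and $M$ restricts to a perfect matching in it. By~\ref{p: size}, Claim~\ref{claim: distance} and~\eqref{eq: z},
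\begin{equation}\label{eq: W size}
    \mu(W_0)\le 8(1+dR)z<\eta/2\qquad\text{and}\qquad\mu(W)\le 12(1+dR)z<\eta/2.
\end{equation}

\medskip\noindent\textit{The set $W$ is expanding.}
Suppose that $C$ is closed in $W$ and that $0<\mu(C)<\mu(W)$. By~\eqref{eq: skew}, the set $C'=M(W\setminus C)$ is also closed in $W$, and it has positive density. By~\ref{p: reach}, every vertex of $W$ has a directed path to $Z$ inside $W$. Thus, both $C$ and $C'$ meet $Z\subseteq W_0$ in sets of positive density. The sets $C\cap W_0$ and $C'\cap W_0$ are closed in $W_0$, and so there are $i$ and $j$ with $C_i\subseteq C$ and $C_j\subseteq C'$. The latter means that $M(C_j)\subseteq W\setminus C$. By~\eqref{eq: links}, with positive probability there is a directed path in $W$ from $C$ to $W\setminus C$, which is impossible as $C$ is closed. Therefore, by the second item of Claim~\ref{claim: large}, $W$ is $c'$-expanding for some $0<c'\le 1$.

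\medskip\noindent\textit{Passing to a local set.}
Let $\tau$ and $\kappa$ be given by Claim~\ref{claim: small} for $L'$, and set $\delta=\min\{c'\tau/6,\eta/2\}$. Apply Lemma~\ref{l: approx} with some $\xi<\eta$, to obtain local approximations $m$ and $Q'$ of $M$ and $Q$. Define
\[
    S'=\Phi(S,m,Z,Q').
\]
By~\ref{p: local}, $S'$ is local. Further, $o\in S'\triangle W$ only if $(m,Q')$ differs from $(M,Q)$ within a distance of $o$ which is bounded in terms of $L$ and $R$. By the union bound, we may thus choose $\xi$ so small that $\mu(S'\triangle W)\le\delta$. Together with~\eqref{eq: W size} and~\ref{p: match}, this gives both items of the proposition. By~\ref{p: sturdy}, $S'$ is $L'$-sturdy, and $\mu(S')\ge\mu(Z)>0$.

It remains to show that $S'$ is expanding. Let $A\subseteq S'$ be a factor set with $\mu(A)\le\mu(S')/2$. If $\mu(A)\le\tau$, then $\mu(N(A,S'))\ge(1+\kappa)\mu(A)$ by Claim~\ref{claim: small}. Otherwise, choose a factor set $A^\circ\subseteq A\cap W$ with
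\[
    \mu(A^\circ)=\min\{\mu(A\cap W),\ \mu(W)/2\}\ge\mu(A)-\delta.
\]
Since $N(A,S')\supseteq N(A^\circ,W)\cap S'$ and $W$ is $c'$-expanding,
\[
    \mu(N(A,S'))\ge(1+c')(\mu(A)-\delta)-\delta\ge(1+c')\mu(A)-3\delta\ge\left(1+\frac{c'}{2}\right)\mu(A),
\]
where the last inequality uses $3\delta\le c'\tau/2$ and $\mu(A)>\tau$. Hence, $S'$ is $\min\{\kappa,c'/2\}$-expanding.
\end{proof}

\subsection{Proofs of Theorems~\ref{th: main} and~\ref{th: dense}}\label{s: proofs}
By Theorem~\ref{th: LN}, $\T_d$ has a factor of iid perfect matching. Thus, Theorem~\ref{th: main} follows from Theorem~\ref{th: dense}, which we now prove.

Let $S_0=V$ and $M_0=M$. The set $S_0$ is local, it is $1$-sturdy since $d\ge 3$, and it is expanding by Theorem~\ref{th: LN}. Suppose that we are given a local, sturdy and expanding set $S_k$, and a factor perfect matching $M_k$ in it. Apply Proposition~\ref{prop: round} with $\eta=\epsilon2^{-k-1}$, to obtain a local matching $m_k$ and a local, sturdy and expanding set $S_{k+1}\subseteq S_k$. By Theorem~\ref{th: LN}, there is a factor perfect matching $M_{k+1}$ in $S_{k+1}$, and so the construction continues.

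Let $M^*$ be the union, over all $k\ge 0$, of the restrictions of $m_k$ to $S_k\setminus S_{k+1}$. These sets are pairwise disjoint, and $m_k$ matches the $k$-th of them perfectly. Since $\mu(S_k)\to 0$, they almost surely cover $V$. Hence, $M^*$ is a factor of iid perfect matching of $\T_d$.

To see that $M^*$ is finitary, choose deterministic radii $r_0<r_1<\cdots$ such that the labels within distance $r_k$ of a vertex $v$ determine both $m_k(v)$ and whether $v\in S_{k+1}$. The vertex $v$ reads the balls of radii $r_0,r_1,\ldots$ in turn. It stops at the first $k$ for which $v\notin S_{k+1}$, and announces $m_k(v)$. The probability that it has not stopped by radius $r_k$ is $\mu(S_{k+1})$, which tends to zero. Finally,
\[
    \Pr(M^*(o)\ne M(o))\le\mu(S_1)+\Pr(m_0(o)\ne M(o))<\epsilon,
\]
completing the proof.\qed

\begin{proof}[Proof of Corollary~\ref{cor: factors}]
Split each label into $d-2$ independent uniform labels. Suppose that, for some $0\le j\le d-3$, we have constructed $j$ disjoint perfect matchings from the first $j$ families of labels. Deleting their edges leaves a forest whose components are copies of $\T_{d-j}$, where $d-j\ge 3$. Apply Theorem~\ref{th: main} in each component, using the next family of labels. To find its new partner, a vertex reads a finite ball in its component. This ball is determined by the earlier partners of finitely many vertices, so the new matching is finitary as well.

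For $k\le d-2$, the union of $k$ of these matchings is a $k$-regular spanning subgraph. For $k=d-1$, take the complement of one of them.
\end{proof}

\end{document}
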